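# Stable three-dimensional full-vortex gap solitons and high-order vortices in spin-orbit-coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

We prove that a binary Bose-Einstein condensate (BEC) with spin-orbit coupling (SOC) in a deep cubic optical lattice (OL) supports linearly stable three-dimensional (3D) full-vortex (FV) solitons, for every SOC strength $\lambda>0$ and both signs of the interaction. For repulsion these are gap solitons, whose previously reported FV family was completely unstable. The rhombic four-peak vortex has two branches. The one dominated by the second component is stable for $\cos2\pi\lambda>-1/5$, and this threshold is sharp. Square rings of peaks carry stable vortices with winding numbers $(S,S+1)$. For all but countably many $\lambda$, every $S>(2\lambda+1)(2\lambda+3)$ occurs, in an interval of the chemical potential that grows without bound with the OL depth. The results hold for the continuous Gross-Pitaevskii equation and arbitrary 3D perturbations.

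Multidimensional vortex solitons in cubic media are threatened by both collapse and azimuthal splitting [1]. Simulations show that periodic potentials can suppress these instabilities, including in 3D [2,3]. Analytical stability results come mostly from discrete models without SOC, where Lyapunov-Schmidt reduction at weak coupling has been applied to scalar [4], two-component [5] and 3D [6] vortices.

SOC is another stabilizing factor. In free space it supports semi-vortex (SV) solitons in 2D [7] and 3D [8]. Stable 2D vortex states with SOC have been computed in lattices [9,10] and, recently, with higher charges in atomic-molecular condensates with quadratic nonlinearity [11]. The 3D solitons of the latter system retain a vorticity-free part [12]. The closest work is that of Zeng, Malomed, Kartashov and Zhu [13], who combined 3D SOC with a cubic OL. At depth $\mathcal U_0=1$ and $\lambda=1,2$, they found numerically that rhombic FV solitons of unit global vorticity can be stable under attraction. Their FV gap solitons were all unstable, and they left higher vorticities as an open direction.

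Here we prove that stable FV solitons exist in that model, and extend their existence to repulsion and to arbitrarily high vorticity. The mechanism is the spin rotation that an atom accumulates while tunneling around a lattice contour. We use the semiclassical interaction-matrix method [14], known also for vector bundles [15] and for stationary scalar lattice solitons [16], and the reduction strategy of Refs. [4,5]. The estimates needed for the present problem are derived below.

The model is [13]

$$i\partial_t\Psi=H\Psi+g|\Psi|^2\Psi,\qquad H=-\tfrac12\nabla^2-i\lambda\,\boldsymbol\sigma\cdot\nabla-\mathcal U_0\sum_{j}\cos2x_j, \tag{1}$$

where $\Psi=(\Psi_1,\Psi_2)^{\rm T}$, $x_j=x,y,z$, and $g=-1$ for attraction or $g=+1$ for repulsion. The wells lie at $\pi\mathbf n$, $\mathbf n\in\mathbb Z^3$. Solitons are solutions $\Psi=e^{-i\mu t}\psi(\mathbf r)$ with finite norm $N=N_1+N_2$.

Two symmetries are essential. First, time reversal $T\psi=(\psi_2^*,-\psi_1^*)^{\rm T}$ commutes with $H$, and $\psi^\dagger T\psi=0$ pointwise. Hence the group $G$ of maps $c_1+c_2T$, $|c_1|^2+|c_2|^2=1$, preserves the density and the energy. This degeneracy is known for equal self- and cross-interactions [7,17]. Second, $H$ is invariant under the rotation $\mathsf R$ by $\pi/2$ about a vertical axis through a site or a plaquette center. We say that $\psi$ has *class* $J$, a half-integer modulo 4, if

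$$\psi(\mathsf R\mathbf r)=e^{i\pi J/2}Z\psi(\mathbf r),\qquad Z=e^{-i\pi\sigma_z/4}. \tag{2}$$

The FV states of Ref. [13] correspond to $J=3/2$. In this class both components vanish on the axis. Their winding numbers are $1$ and $2$ modulo 4 on any fourfold-symmetric circuit around the axis that avoids their zeros. Neither component can vanish identically, since Eq. (1) would make the other holomorphic or antiholomorphic in $x+iy$, and therefore zero.

We call a soliton *stable* if every finite-energy solution of the linearized equation stays bounded, apart from the usual linear drift of the global phase. We call it *unstable* if it has an exponentially growing mode. Put

$$h=\frac1{2\sqrt{\mathcal U_0}},\qquad \tau=\frac{2e^{-2/h}}{\sqrt\pi\,h^{3/2}},\qquad \mu=E_0+g\delta,\qquad \varepsilon=\frac\tau\delta, \tag{3}$$

where $E_0$ is the single-well ground level defined below and $\tau$ is the tunneling rate. For each fixed $\lambda>0$ and each configuration, the following statements hold when $\mathcal U_0>\mathcal U_*$ and

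$$\tau/\varepsilon_*\le\delta\le\tau^{3/4}\quad\text{(rhombus)},\qquad \tau/\varepsilon_*\le\delta\le\mathcal U_0^{1/4}\quad\text{(rings)}, \tag{4}$$

with suitable constants $\mathcal U_*,\varepsilon_*>0$. Then $\mu$ lies in the semi-infinite gap for $g=-1$ and in the first finite gap for $g=+1$.

**Theorem 1.** *Let $C=\cos2\pi\lambda$. For either sign of $g$, the rhombus $\mathbf n=(\pm1,0,0),(0,\pm1,0)$ carries two FV families of class $3/2$, with limiting polarizations $(N_1-N_2)/N=\pm(2-C^2)^{-1/2}$. The positively polarized family is unstable if $|C|<1$. The negatively polarized family is stable if $C>-1/5$ and unstable if $-1<C<-1/5$.*

A *ring* consists of the $4L$ sites on the perimeter of a horizontal square of side $\pi L$. For $L\lambda\notin\mathbb Z$, let $m=\lfloor L\lambda\rfloor$. For an integer $S$, define $\Delta$ and $\alpha$ by

$$\cos\Delta-\sin\Delta=\cos\pi L\lambda,\qquad \pi m<\Delta<\pi m+\frac\pi2,\qquad \alpha=\frac{\pi S/2-\Delta}{L}. \tag{5}$$

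**Theorem 2.** *Let $|\alpha|<\pi$. In each of the following cases the ring carries a soliton whose components have winding numbers $(S,S+1)$ along the perimeter.*

*(a) The number $\cos\pi\lambda$ is transcendental. The soliton is stable if $g\cos\alpha>0$ and unstable if $g\cos\alpha<0$. For either sign of $g$, every $S>(2\lambda+1)(2\lambda+3)$ is realized by a stable soliton.*

*(b) $2L\lambda\notin\mathbb Z$, and $S=\lfloor2L\lambda\rfloor$ for $g=+1$ or $S=\lfloor2L\lambda\rfloor\pm2L$ for $g=-1$, with the sign fixed by $|\alpha|<\pi$. The soliton is stable.*

Part (b) gives unbounded vorticity whenever $2\lambda\notin\mathbb Z$. For $\lambda<1/2$ it gives stable gap vortices with every $S\ge1$.

**Theorem 3.** *For every $\lambda>0$ and either sign of $g$, there is a stable FV soliton of class $3/2$. Four peaks suffice unless $\lambda\in\frac12+\mathbb Z$, in which case eight suffice.*

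We begin the proofs with the linear spectrum. Below, $\|\cdot\|$ is the $L^2$ norm, $O^*$ denotes a bound up to a power of $h$, and $o(1)$ refers to $h,\varepsilon\to0$, uniformly in the ranges (4). With $D=\nabla+i\lambda\boldsymbol\sigma$, define

$$P=2h^2\left(H+3\mathcal U_0+\tfrac32\lambda^2\right)=-h^2D^2+\sum_j\sin^2x_j .$$

By the diamagnetic inequality, $(1+P/h)^{-1}$ is dominated by $(1-h\nabla^2)^{-1}$. Thus, with or without Dirichlet boundary conditions,

$$h^{3/4}\|f\|_\infty\lesssim\|f\|+\|Pf\|/h. \tag{6}$$

In the cube $|x_j|<\pi$, let $d=\sum_j(1-\cos x_j)$ and $\Omega=\{d<3/2\}$. In $\Omega$ we have $|\nabla d|^2=\sum_j\sin^2x_j\ge d/2$. Let $\Gamma(\mathbf r)\in SU(2)$ solve $\nabla d\cdot D\Gamma=0$ with $\Gamma(0)=1$. It is smooth, because the gradient lines of $d$ are rays in the coordinates $\tan(x_j/2)$. On the $j$th axis it equals $e^{-i\lambda\sigma_jx_j}$. Substitution shows that

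$$q=q_0\Gamma,\qquad q_0=(\pi h)^{-3/4}e^{-d/h}\prod_j\sec(x_j/2)$$

obeys $(P-3h)q=O(h^2)q_0$. The same holds for $q_0$ with $\lambda=0$.

In the harmonic approximation [18], the two lowest levels of a well are $3h+o(h)$ and $5h+o(h)$, with the SOC terms contributing $o(h)$. The Dirichlet problem in $\Omega$ therefore has an isolated Kramers doublet at $P_0=3h+O(h^2)$. The corresponding level of $H$ is $E_0$.

Let $\chi(d)$ be a smooth cutoff, equal to 1 for $d\le4/3$ and to 0 near and beyond $d=3/2$. Projecting $\chi q$ onto the doublet and normalizing gives a $2\times2$ eigenfunction matrix $u$ with $\|u-q\|=O(h)$. It commutes with $T$, so $u^\dagger u=|u|^2$ is a scalar. We set $\kappa=\int|u|^4\simeq(2\pi h)^{-3/2}$.

Call a matrix profile $u'$ *admissible* if it vanishes on $\partial\Omega$, satisfies $\|u'-q\|=O(h^{1/2})$, and solves $(P-P_0+\mathcal V)u'=0$ for a real scalar $\mathcal V=O(h^{3/2})$. Every such profile obeys

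$$|u'-q|\lesssim q_0\left[h^{3/8}+e^{(d-3/2)/\sqrt h}\right]. \tag{7}$$

To see this, let $\mathcal P=-h^2\nabla^2+|\nabla d|^2-P_0+\mathcal V$. Kato's inequality gives $\mathcal P|u'-q|\lesssim h^{3/2}q_0$. For a positive function $f$,

$$\mathcal P(q_0f)=q_0\left[2h\nabla d\cdot\nabla f-h^2\nabla^2f+O(h^2)|\nabla f|+O(h^{3/2})f\right].$$

In the region $d\ge R_0h$, with $R_0$ large and fixed, the bracket exceeds $hf/16$ for $f=f_1=(d/h)^{1/8}$. It is positive for $f=f_2=e^{(d-3/2)/\sqrt h}$. For $d\le R_0h$, elliptic regularity on the scale $\sqrt h$ gives $|u'-q|\lesssim h^{1/2}q_0$. The maximum principle, with a multiple of $q_0(h^{1/2}f_1+f_2)$ as the positive supersolution, now yields Eq. (7). Interior estimates on balls of radius $h$ give the same bound for $h\nabla(u'-q)$ on the support of $\chi$.

For admissible $u',u''$, let $w'_{\mathbf n},w''_{\mathbf n}$ be the translates of $\chi u',\chi u''$ to site $\mathbf n$. Let $\rho''_{\mathbf n}$ be the translate of $[P,\chi]u''$. It is supported in $d_{\mathbf n}\ge4/3$ and has size $O^*(e^{-4/(3h)})$. Overlapping supports require $3>d_{\mathbf m}+d_{\mathbf n}\ge2|\mathbf m-\mathbf n|_1$, so only nearest neighbors overlap. The diagonal element $\int w_{\mathbf n}'^\dagger\rho''_{\mathbf n}$ is $O^*(e^{-8/(3h)})$.

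For the neighbors $0$ and $\mathbf e_x$, Green's formula in the half-space $x<\pi/2$ gives

$$\int w_0'^\dagger\rho''_{\mathbf e_x}=-h^2\!\int_{x=\pi/2}\!\left[w_0'^\dagger D_xw''_{\mathbf e_x}-(D_xw_0')^\dagger w''_{\mathbf e_x}\right]+O(he^{-2/h}).$$

The error comes from the potentials $\mathcal V$ and from cutoff terms of size $O^*(e^{-7/(3h)})$. Inserting Eq. (7) and using Laplace's method near $y=z=0$, we obtain $-2h^2\tau[e^{i\pi\lambda\sigma_x}+o(1)]$. Thus

$$\int w_{\mathbf m}'^\dagger\rho''_{\mathbf n}=-2h^2\tau\,[K+o(1)]_{\mathbf{mn}},\qquad (K\zeta)_{\mathbf n}=\sum_{j,\pm}e^{\pm i\pi\lambda\sigma_j}\zeta_{\mathbf n\pm\mathbf e_j}. \tag{8}$$

Let $V\zeta=\sum w_{\mathbf n}\zeta_{\mathbf n}$, built from $u$, with $\zeta_{\mathbf n}\in\mathbb C^2$. Then $V^\dagger V=1+O^*(e^{-2/h})$ and $(P-P_0)V=O^*(e^{-4/(3h)})$. Localization to the wells and the harmonic approximation give $P\ge4h$ on the orthogonal complement of the range of $V$. Hence the spectrum consists of a narrow cluster near $P_0$, with projector $\Pi$, and a remainder above $7h/2$.

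The map $W=\Pi V(V^\dagger\Pi V)^{-1/2}$ is unitary onto the range of $\Pi$. Inverting $P-P_0$ on the remainder and using Eqs. (6) and (8), we find

$$W-V=O^*(e^{-4/(3h)})\ \text{ in }L^2\cap L^\infty,\qquad W^\dagger(H-E_0)W=-\tau[K+o(1)]. \tag{9}$$

The two lowest bands thus lie within $7\tau$ of $E_0$, and the others lie at least $1/(5h)$ above it. This confirms the location of $\mu$ stated after Eq. (4).

We now construct the solitons. The substitution $\Psi=(\delta/\kappa)^{1/2}e^{-i\mu t}\phi(\mathbf r,g\delta t)$ gives

$$i\dot\phi=(B-1+|\phi|^2/\kappa)\phi,\qquad B=g(H-E_0)/\delta. \tag{10}$$

Its energy is $\mathcal E=\langle\phi,(B-1)\phi\rangle+\int|\phi|^4/(2\kappa)$. On the lowest bands $B=O(\varepsilon)$, while on the others $gB\gtrsim(h\delta)^{-1}\gtrsim h^{-1/2}$. We use the norm $\|f\|_B^2=\langle f,(1+|B|)f\rangle$ and its dual $\|\cdot\|_*$. Since

$$h\|\nabla f\|^2\lesssim\|f\|^2+h\delta\langle f,|B|f\rangle,$$

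Sobolev's inequality bounds the quartic term and its derivatives uniformly in this norm. Each higher-band factor contributes an extra $O(\sqrt{h\delta})$.

First solve the stationary equation in $\Omega$ with $\phi=u\zeta+\eta$, where $\eta$ is orthogonal to the doublet. By Eq. (6), the equation for $\eta$ is a contraction in the norm $\|\eta\|+h^{3/4}\|\eta\|_\infty$, and $\eta=O(h\delta)$. The group $G$ acts transitively on spheres in $\mathbb C^2$, so the remaining equation is scalar and gives $|\zeta|=1+O(h\delta)$. By $G$-covariance, the solutions are $\tilde u\zeta$, with $\zeta$ now any unit spinor. The profile $\tilde u$ is admissible, since $h^2\delta=O(h^{3/2})$.

Place unit spinors $\zeta_{\mathbf n}$ on the $M$ occupied sites, put $\zeta_{\mathbf n}=0$ elsewhere, and let $\phi_0=\sum\tilde w_{\mathbf n}\zeta_{\mathbf n}$. Its residual in Eq. (10) is

$$\mathcal R=\frac g{2h^2\delta}\sum\tilde\rho_{\mathbf n}\zeta_{\mathbf n}+O^*(e^{-5/(2h)}),$$

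because $2d_{\mathbf m}+d_{\mathbf n}\ge5/2$ on overlaps. Equations (8) and (9) give

$$W^\dagger\mathcal R=-g\varepsilon[K\zeta+o(1)],\qquad\|(1-\Pi)\mathcal R\|_*^2=\varepsilon\,O^*(e^{-2/(3h)})=o(\nu). \tag{11}$$

Here $\nu=\varepsilon$ for rings and $\nu=\varepsilon^2$ for the rhombus, for which Eq. (4) ensures $\varepsilon\ge\tau^{1/4}$. The same estimates hold for derivatives with respect to the unit spinors. Also, $B\phi_0-\mathcal R$ is bounded in $L^2$, so $\|\phi_0-W\zeta\|_B=o(1)$.

Write $\phi=\phi_0+\phi_1$ with $\phi_1=W(a\zeta+b)+\eta$. The real amplitudes $a_{\mathbf n}$ live on occupied sites, the spinors $b_{\mathbf n}$ live on empty sites, and $\Pi\eta=0$. The part of $\mathcal E$ linear in $\phi_1$ is $2\,{\rm Re}\langle\mathcal R,\phi_1\rangle$. The quadratic part is

$$2|a|^2-|b|^2+\langle\eta,B\eta\rangle+o(1)\|\phi_1\|_B^2, \tag{12}$$

which is uniformly invertible. The implicit function theorem gives a unique small stationary point $\phi_1(\zeta)$. It and its derivatives are $O(\|\mathcal R\|_*)$.

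For rings, $\phi_1=o(\sqrt\nu)$, and Eq. (8) determines the gradient of $\mathcal E(\phi_0)$ with respect to $\zeta$. For the rhombus, the supports are disjoint, so $\mathcal E(\phi_0)$ is constant, and $\phi_1=-g\varepsilon WK\zeta+o(\varepsilon)$. In the $C^2$ sense, therefore,

$$\mathcal E(\phi(\zeta))={\rm const}+\nu[F(\zeta)+o(1)],\qquad F=\begin{cases}-g\langle\zeta,K\zeta\rangle&\text{(rings)},\\ \|K\zeta\|^2&\text{(rhombus)}.\end{cases} \tag{13}$$

Critical points of the left-hand side are exact solitons. The construction respects $G$ and rotations.

At a critical point of $F$, let $Q(p,v)$ be its quadratic Taylor term for the variations $ip_{\mathbf n}\zeta_{\mathbf n}+v_{\mathbf n}T\zeta_{\mathbf n}$. Here $p_{\mathbf n}\in\mathbb R$ are phase shifts and $v_{\mathbf n}\in\mathbb C$ are spin tilts. Constant $p$ and constant $v$ are the three null directions generated by $G$. Suppose that the point has class $J$ and is nondegenerate within that class, up to the global phase. The implicit function theorem then continues it to a critical point of Eq. (13) in that class, which by symmetry is a soliton. A single occupied site gives the SV soliton in this way.

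For the rhombus, number the sites counterclockwise from $(1,0,0)$. A configuration of class $J$ is $\zeta_k=e^{i\pi Jk/2}Z^k\xi$, with $\xi\in\mathbb C^2$. Only the center and the four corners $(\pm1,\pm1,0)$ receive contributions to $K\zeta$ from more than one peak. Hence

$$\tfrac14\|K\zeta\|^2=5|\xi|^2+2\,{\rm Re}\left[e^{i\pi J/2}\xi^\dagger A(\pi\lambda)\xi\right]+4\left|\mathsf P_Je^{i\pi\lambda\sigma_x}\xi\right|^2, \tag{14}$$

$$A(\varphi)=e^{i\varphi\sigma_y}e^{-i\varphi\sigma_x}Z=\frac{\cos2\varphi-i(\sigma_z-\sigma_y\sin2\varphi)}{\sqrt2}. \tag{15}$$

Here $\mathsf P_J$ projects onto the first component for $J=1/2$, projects onto the second for $J=-1/2$, and vanishes for $J=\pm3/2$. Different classes do not mix in this Hermitian form.

Critical points with $J=3/2$ are therefore given by the unit eigenvectors

$$(\sigma_z-\sigma_y\sin2\pi\lambda)\xi=\varrho\,\xi,\qquad\varrho=\pm\sqrt{2-C^2},$$

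whose polarization is $1/\varrho$. The corresponding eigenvalue of $e^{3\pi i/4}A$ is $c+i(\varrho+C)/2$, where $c=(\varrho-C)/2$. We also need

$$\beta=|\mathsf P_{1/2}e^{i\pi\lambda\sigma_x}\xi|^2=\frac12+\frac{1+C-C^2}{2\varrho}.$$

Expand a variation as $e^{3\pi ik/4}Z^k\sum_li^{lk}(i\hat p_l\xi+\hat v_l\xi^\perp)$, with $l=0,\pm1,2$ and $\hat p_{-l}=\hat p_l^*$. Harmonic $l$ has class $3/2+l$. Apply Eq. (14) to each harmonic and subtract the Lagrange multiplier $5+2c$ times its squared modulus. After constant phases are absorbed into the $\hat v_l$, this gives

$$\begin{aligned}\tfrac14Q={}&-2\varrho|\hat v_0|^2\\&+4\left|\sqrt\beta\,\hat p_{-1}+\sqrt{1-\beta}\,\hat v_{-1}\right|^2-4c\left(|\hat p_{-1}|^2+|\hat v_{-1}|^2\right)\\&+4\left|\sqrt{1-\beta}\,\hat p_2+\sqrt\beta\,\hat v_2\right|^2-4c\,\hat p_2^2+2C|\hat v_2|^2.\end{aligned} \tag{16}$$

The absent variables, $\hat p_0$ and $\hat v_1$, are the symmetry modes. The first line is the restriction of $Q/4$ to class $3/2$, and it never degenerates. Both families of Theorem 1 therefore exist.

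For a ring, let $\xi(s)$ be a spinor with vanishing covariant derivative along the perimeter. The arclength $s$ runs counterclockwise from the midpoint of the right side. Transport to the next midpoint is given by $ZA(\pi L\lambda/2)^{-1}$. For $L\lambda\notin\mathbb Z$, the matrix $A(\pi L\lambda/2)$ has a unit eigenvector $\xi(0)=(r_1,-ir_2)^{\rm T}$ with $r_{1,2}>0$. On the right side,

$$\xi_1=r_1\cos\lambda s+ir_2\sin\lambda s,\qquad\xi_2=-i(r_2\cos\lambda s+ir_1\sin\lambda s). \tag{17}$$

Neither component vanishes, and both phase increments along a side lie in $(\pi m,\pi m+\pi)$. Moreover, $\xi(s+\pi L)=e^{i\gamma}Z\xi(s)$ with $\sqrt2\cos\gamma=\cos\pi L\lambda$. The increments are thus congruent to $\gamma\mp\pi/4$ modulo $2\pi$. They must equal $\Delta$ and $\Delta+\pi/2$, with $\Delta$ given by Eq. (5).

It follows that $\zeta_k=e^{i\alpha k}\xi(s_k)$, where $s_k$ is the position of site $k$, closes around the ring and has class $S+1/2$. In the basis $\xi(s_k),T\xi(s_k)$, the restriction of $K$ to the ring splits into two scalar hopping chains. Hence $\zeta$ is a critical point, and

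$$Q=g\cos\alpha\sum_k(p_{k+1}-p_k)^2+\sum_{j=1}^{M-1}\omega_j|\check v_j|^2,\qquad\omega_j=2g\left[\cos\alpha-\cos\left(\alpha+\frac{2\pi j}M\right)\right], \tag{18}$$

where $M=4L$ and $v_k=M^{-1/2}\sum_j\check v_je^{-2\pi ijk/M}$. The soliton exists whenever $\cos\alpha$ and $\omega_1,\dots,\omega_{M-1}$ are nonzero.

The winding numbers require control of the field between the peaks. The higher-band equation gives

$$\|(H-E_0)\eta\|\lesssim\delta\left(\|\mathcal R\|+\|\phi_1\|_B\right)=O^*(e^{-4/(3h)}).$$

By Eq. (6), $\eta$ obeys the same bound pointwise. This is negligible compared with the tails, which are at least of order $e^{-1/h}$ on a bond. Equations (7) and (9) then give, between sites $k$ and $k+1$,

$$\phi=e^{i\alpha k}\left(q_{0,k}+e^{i\alpha}q_{0,k+1}\right)\xi(s)+o(q_{0,k}+q_{0,k+1}), \tag{19}$$

where $q_{0,k}\ge0$ are the translates of $\chi q_0$. For $|\alpha|<\pi$, the bracket has modulus at least $\cos(\alpha/2)(q_{0,k}+q_{0,k+1})$, and its phase advances by $\alpha$. The winding numbers are therefore $(4L\alpha+4\Delta)/2\pi=S$ and $S+1$.

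We turn to stability, which is decided by the following criterion.

**Lemma.** *If $Q(p,0)$ takes a negative value, the soliton is unstable. Suppose instead that $Q(p,0)>0$ for nonconstant $p$, and that $Q_s(v)=\min_pQ(p,v)$ is nondegenerate on $\sum v_{\mathbf n}=0$. Consider the spin system $i\dot v=\partial Q_s/\partial v^*$ on that subspace. If it has a growing mode, the soliton is unstable. If all its eigenvectors have nonzero energy, the soliton is stable. The last condition may be checked separately in the rotation sectors $l=0$, $l=2$ and $l=\pm1$.*

To prove it, write the linearization of Eq. (10) as $i\dot f=\mathcal Lf$, with $\mathcal L$ real-linear. The form ${\rm Re}\langle f,\mathcal Lf\rangle$ is conserved. The stationary equation, Sobolev's inequality and Eq. (6) bound $|\phi|^2/\kappa$ uniformly. Thus $-i\mathcal L$ is a uniformly bounded perturbation of $-iB(1-\Pi)$.

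The inverse of the higher-band block tends to zero. By block inversion, the resolvent converges in norm to that of uncoupled sites, extended by zero. The spectrum therefore splits into three groups: near $0$, near $\pm i$, and near infinity. Their spectral projectors converge to the projectors onto occupied sites, empty sites and higher bands, respectively. On the second subspace the conserved form is $-(1+o(1))\|f\|^2$. On the third it is $g(1+o(1))\|f\|_B^2$. The evolution is bounded on both.

The first subspace has real dimension $4M$; denote its projector by $\Pi_0$. Let $X(p,v)$ be the derivative of $\phi(\zeta)$ along a variation. Differentiating the equation for $\phi_1$ shows that $\mathcal LX$ is orthogonal to all directions $(a,b,\eta)$. Equation (13) gives ${\rm Re}\langle X,\mathcal LX\rangle=\nu[Q+o(1)]$. Hence $\mathcal LX=O(\nu)$, and $\Pi_0X=X+O(\nu)$.

Use the coordinates $(a,p,v)\mapsto\Pi_0[W(a\zeta)+X(p,v)]$. The eigenvalues $\Lambda$ solve $\det(\mathcal H-\Lambda\Theta)=0$, where $\Theta$ is the symplectic matrix and the energy is

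$$\mathcal H=[2+o(1)]|a|^2+\nu\left[Q+o(1)|(p,v)|^2\right]+O(\nu)|a|\,|(p,v)|. \tag{20}$$

By $G$-invariance, $\mathcal H$ is *exactly* independent of the mean values $\bar p$ and $\bar v$. The matrix $\Theta$ tends to the canonical one, which pairs $a$ with $p$ and ${\rm Re}\,v$ with ${\rm Im}\,v$.

The $pp$ and $pv$ entries of $\Theta$ are $o(\sqrt\nu)$. Indeed, their on-site parts vanish because $\tilde u^\dagger\tilde u$ is scalar, and the overlaps are $O^*(e^{-2/h})$. The derivative of $\phi_1$ is $o(\sqrt\nu)$, except for an $O(\sqrt\nu)$ part on the empty sites, whose overlap with the occupied ones is $o(\sqrt\nu)$.

Two scalings now resolve all the eigenvalues. First put $\Lambda=\sqrt\nu\,\Lambda'$, $a=\sqrt\nu\,a'$ and $v=\nu^{1/4}v'$, and divide the matrix by $\nu$. Its determinant tends to a nonzero multiple of

$$\Lambda'^{\,2M}\det(\Lambda'^2+2Q_{pp}),$$

where $Q_{pp}$ is the matrix of $Q(p,0)$. A negative eigenvalue of $Q_{pp}$ produces a growing mode. Under the second hypothesis of the lemma, we obtain $2(M-1)$ nonzero roots. Their limiting eigenvectors have positive energy $2|a'|^2+Q(p,0)$.

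Next put $\Lambda=\nu\Lambda'$, $a=\sqrt\nu\,a'$ and $\bar p=\bar p'/\sqrt\nu$, leaving the other variables unscaled. By the bounds on $\Theta$, the matrix divided by $\nu$ again converges. Eliminating the nonconstant phases, we find a determinant proportional to $\Lambda'^4$ times the characteristic polynomial of the spin system. This accounts for the remaining $2M+2$ roots, and shows that a growing spin mode persists.

Of the four roots that tend to zero, three vanish exactly by $G$-invariance. So does the fourth, because the determinant is even in $\Lambda$. The only possible secular growth in this block is symplectically orthogonal to $i\phi$, $T\phi$ and $iT\phi$, and hence is directed along $i\phi$.

Normalized eigenvectors of the other roots converge along subsequences to eigenvectors of the limiting problems. They can be taken in a single rotation sector. Under the last hypothesis they therefore have $x^\dagger\mathcal Hx\ne0$. Since $x^\dagger\mathcal Hx=\Lambda\,x^\dagger\Theta x$ and $x^\dagger\Theta x$ is imaginary, $\Lambda$ is imaginary. A Jordan chain would require $x^\dagger\Theta x=0$, so none exists. This proves the lemma. The case $M=1$ also proves the stability of the SV soliton.

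To complete Theorem 1, note that the coefficient of $\hat p_2^2$ in Eq. (16) is

$$4(1-\beta-c)=\frac{2(1+C)(\varrho+2C-3)}{\varrho}.$$

For $\varrho>0$, the quantity $\varrho+2C$ increases with $C$ and equals 3 at $C=1$. The coefficient is thus negative for $|C|<1$, and this family is unstable.

For $\varrho=-r<0$ and $C>-1$, we have $c<0$. The first two lines of Eq. (16) are then positive definite, and the coefficient of $\hat p_2^2$ is positive. Minimizing the third line over the real variable $\hat p_2$ leaves

$$\frac{2r(r+2C-1)}{r+3-2C}\,({\rm Re}\,\hat v_2)^2+\frac{2[(1+C)(r-1)+C^2]}{r}\,({\rm Im}\,\hat v_2)^2. \tag{21}$$

The second coefficient is always positive. Since $r^2-(1-2C)^2=(1-C)(1+5C)$, the first is positive for $C>-1/5$ and negative for $C<-1/5$. In the former case $Q_s$ is positive definite. In the latter, the spin system has a real pair of eigenvalues. The lemma gives Theorem 1.

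For rings, Eq. (18) and the lemma give stability when $g\cos\alpha>0$ and

$$\omega_j+\omega_{j'}\neq0\qquad(1\le j,j'\le M-1). \tag{22}$$

A violation of Eq. (22) means that ${\rm Re}(e^{i\alpha}Y)=0$, where $Y=2-e^{2\pi ij/M}-e^{2\pi ij'/M}$ is a nonzero algebraic number. Then $e^{2i\alpha}=-Y^*/Y$ is algebraic. By Eq. (5), so are $e^{i\Delta}$, $\cos\pi L\lambda$ and $\cos\pi\lambda$. The same follows if $\cos\alpha=0$. This proves the existence and stability statements of Theorem 2(a).

To count the vorticities, compare $\cos\Delta-\sin\Delta$ with its values at $\Delta=\pi L\lambda$ and $\Delta=\pi L\lambda-\pi/2$. This gives $0<\pi L\lambda-\Delta<\pi/2$, and hence

$$S-2L\lambda<\frac{2L\alpha}\pi<S+1-2L\lambda.$$

Both $|\alpha|<\pi$ and $g\cos\alpha>0$ therefore hold if

$$\frac{S+1}{2\lambda+1}<L<\frac S{2\lambda}\quad(g=+1),\qquad\frac{S+1}{2\lambda+2}<L<\frac S{2\lambda+1}\quad(g=-1).$$

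For $S>(2\lambda+1)(2\lambda+3)$, both intervals are longer than 1 and contain an integer. This completes part (a).

In part (b), Eq. (5) shows that $\Delta-\pi m<\pi/4$ exactly when $L\lambda-m<1/2$. Thus $S=\lfloor2L\lambda\rfloor$ gives $0<|\alpha|<\pi/M$, and all coefficients in Eq. (18) are positive for $g=+1$. Changing $S$ by $\pm2L$ shifts $\alpha$ by $\pm\pi$ and makes them positive for $g=-1$. Theorem 2 follows.

Theorem 3 splits into three cases. For integer $\lambda$, it follows from Theorem 1.

For $2\lambda\notin\mathbb Z$, take the four-peak ring, $L=1$. The choices $S=1$ and $S=2$ give $\cos\alpha=\sin\Delta$ and $\cos\alpha=-\cos\Delta$, which have opposite signs. One of them has $g\cos\alpha>0$. The frequencies $\omega_{1,3}=2g(\cos\alpha\pm\sin\alpha)$ and $\omega_2=4g\cos\alpha$ are nonzero, because $\Delta$ is not a multiple of $\pi/4$. Mode $j$ has rotation index $l=-2S-1-j$, so the three modes lie in different sectors, and the lemma gives stability. If $S=2$, time reversal maps the soliton into class $3/2$.

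For $\lambda\in\frac12+\mathbb Z$, take $L=2$. Equation (15) gives $A(\pi\lambda)=e^{-3\pi i\sigma_z/4}$. Choose $\xi(0)=(1,0)^{\rm T}$, with $\alpha=0$ for $g=+1$ and $\alpha=\pi$ for $g=-1$. The configuration has class $3/2$, and all coefficients in Eq. (18) are positive. This completes the proof of Theorem 3.

In conclusion, a deep cubic OL with SOC supports stable 3D FV solitons under both attraction and repulsion. For $2\lambda\notin\mathbb Z$, their vorticity can be arbitrarily high. The stable rhombic branch occurs when $\lambda$ is within $\arccos(-1/5)/2\pi\approx0.282$ of an integer. This includes the values $\lambda=1,2$ of Ref. [13], at which its first component is weak but nonzero. The iterations in that work were seeded in the first component, whereas the stable gap vortex found here is dominated by the second.

The stability established here is linear, and we have not evaluated the thresholds $\mathcal U_*$ and $\varepsilon_*$. The theorems therefore make no claim about the particular depth $\mathcal U_0=1$. For experiments, they show that attractive interactions are not required for FV solitons. The norm $N\simeq M\delta(2\pi h)^{3/2}$ fixes the required interaction strength.

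Natural extensions include following the stable branches to shallow lattices, estimating their nonlinear lifetimes, and allowing unequal self- and cross-interactions, which break the symmetry $G$.

**Data Availability Statement**

The work is analytical, and no numerical data were generated.

**References**

1. Y. V. Kartashov, G. E. Astrakharchik, B. A. Malomed, and L. Torner, Nat. Rev. Phys. **1**, 185 (2019).
2. B. B. Baizakov, B. A. Malomed, and M. Salerno, Europhys. Lett. **63**, 642 (2003).
3. T. J. Alexander, E. A. Ostrovskaya, A. A. Sukhorukov, and Y. S. Kivshar, Phys. Rev. A **72**, 043603 (2005).
4. D. E. Pelinovsky, P. G. Kevrekidis, and D. J. Frantzeskakis, Physica D **212**, 20 (2005).
5. P. G. Kevrekidis and D. E. Pelinovsky, Proc. R. Soc. A **462**, 2671 (2006).
6. M. Lukas, D. Pelinovsky, and P. G. Kevrekidis, Physica D **237**, 339 (2008).
7. H. Sakaguchi, B. Li, and B. A. Malomed, Phys. Rev. E **89**, 032920 (2014).
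8. Y.-C. Zhang, Z.-W. Zhou, B. A. Malomed, and H. Pu, Phys. Rev. Lett. **115**, 253902 (2015).
9. V. E. Lobanov, Y. V. Kartashov, and V. V. Konotop, Phys. Rev. Lett. **112**, 180403 (2014).
10. Y. V. Kartashov and D. V. Skryabin, arXiv:1610.05286 (2016).
11. C. Kong *et al.*, arXiv:2611.20871 (2026).
12. C. Kong *et al.*, Phys. Rev. Res. **8**, 033278 (2026); arXiv:2608.07939.
13. L. Zeng, B. A. Malomed, Y. V. Kartashov, and X. Zhu, arXiv:2609.17092 (2026).
14. B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).
15. M. Klein and E. Rosenberger, arXiv:2005.13852 (2020).
16. R. Fukuizumi and A. Sacchetti, J. Stat. Phys. **156**, 707 (2014).
17. Y. Li, X. Zhou, and C. Wu, Phys. Rev. A **93**, 033628 (2016).
18. B. Simon, Ann. Inst. Henri Poincaré A **38**, 295 (1983).
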